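# How much gain can a fermionic matter wave amplifier have?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the maximum gain of a single-mode matter wave amplifier made from an ideal Fermi gas at any nonzero temperature. It depends on one parameter $\eta$, proportional to the pump intensity and to the population of the fullest momentum plane perpendicular to the recoil. For $\eta<1$ the maximum gain of a large sample is $[(1+\eta)/(1-\eta)]^2$. The upper bound follows from the full quantum master equation at finite atom number, for seeds of any strength and any modulation of the pump. For $\eta>1$ an arbitrarily small seed fraction can transfer a finite fraction of the gas. Neither an initial grating nor growth within the Doppler coherence time is required.

*Introduction.* Ketterle and Inouye [1] and Moore and Meystre [2] showed that matter wave amplification does not need bosons, and collective recoil of fermions has since been observed [3]. The criterion of Ref. [1] is a sufficient one: start from a cooperative state, and amplify before Doppler dephasing erases the grating. It does not say how much gain is available, or what happens when its conditions fail.

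For small signals the answer is familiar. Gain must exceed dephasing [4], and the linearized equations of an inhomogeneously broadened inverted ensemble are stable below a critical cooperativity [5,6]. Linear stability, however, does not exclude a runaway caused by a strong seed or a modulated pump. There are reasons to suspect one, since strong back-action slows the dephasing of fermionic gratings [7] and cavity-mediated exchange suppresses Doppler dephasing [8]. Recent nonlinear theories of superradiance with dephasing rely on mean-field or large-$N$ equations and numerics [9,10]. The rigorous bounds of Ref. [11] maximize the instantaneous emission rate over all states, so they do not see Doppler broadening.

This paper shows that no such runaway exists. The small-signal gain at line center bounds the exact nonlinear quantum dynamics, with explicit finite-size corrections, for the whole transit time through the sample. This bound is the new result. Together with a proof that it is attained, it replaces the criterion of Ref. [1] by a necessary and sufficient one.

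*Dicke model with Doppler broadening.* Set $\hbar=k_B=1$. Atoms of mass $m$ occupy a periodic cube of side $L$. Scattering a pump photon into one optical mode takes an atom from $|g\rangle=|\mathbf k\rangle$ to $|e\rangle=|\mathbf k+q\hat z\rangle$. Each occupied pair of states is a spin $1/2$. The spin operators are bilinear in the atomic fields, so different spins commute for fermions too.

For Rayleigh scattering this is the two-state description of Ref. [1], which assumes $k_F\ll q$. For Raman scattering into an empty internal state it applies at any $q$.

Let $\hat n_j=\sigma_j^+\sigma_j^-$ and $S^\pm=\sum_j\sigma_j^\pm$. The master equation is

$$
\begin{aligned}
\dot\rho&=-i[H,\rho]+\gamma(t)\left(S^+\rho S^--\tfrac12\{S^-S^+,\rho\}\right),\\
H&=\sum_j[\omega_j+\Delta(t)]\,\hat n_j+\chi(t)S^+S^- .
\end{aligned}\tag{1}
$$

The Doppler shifts $\omega=qk_z/m$ are multiples of $2\pi/t_L$, where $t_L=mL/q$ is the transit time of a recoiling atom. We consider $t\le t_L$. This exceeds the Doppler coherence time by a factor of order $k_FL$.

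The scattering rate $\gamma\ge0$, the exchange coupling $\chi$ and the common shift $\Delta$ are arbitrary bounded, piecewise continuous functions with

$$
\gamma^2+4\chi^2\le\gamma_0\gamma. \tag{2}
$$

This condition only limits the peak pump intensity. For a rapidly damped cavity with linewidth $\kappa$ and two-photon coupling $g$, one has $\gamma+4\chi^2/\gamma=4g^2/\kappa$ at every cavity detuning.

Let $N_\omega$ be the number of atoms with shift $\omega$, that is, in one plane of constant $k_z$. We take these numbers to be independent, as in a grand-canonical ideal gas. Their distributions are $c_\omega(j)$, and the mean total number is $N$.

The seed puts each atom of plane $\omega$ independently into an arbitrary spin state $\rho_\omega$, pure or mixed. We write $n(t)$ for the mean number of recoiling atoms, and $n_0=n(0)$.

*The maximum gain.* For any $M>0$ define

$$
\eta=\frac{\gamma_0Mt_L}{4},\qquad
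\varepsilon=\sum_\omega\sum_{j\ge0}\big[(j+1)c_\omega(j+1)-Mc_\omega(j)\big]_+ , \tag{3}
$$

where $[x]_+=\max(x,0)$. In applications $M$ is essentially the largest mean population of a plane, and $\varepsilon$ is negligible. Put

$$
\tau(t)=\int_0^t\gamma\,ds,\qquad p=e^\tau-1,\qquad \nu=n_0+Np+\varepsilon .
$$

For small $\tau$, the term $Np$ is the number of photons that $N$ independent atoms would scatter into the mode.

**(A)** *Let $t\le t_L$ and $\nu>0$. If $\eta'=\eta+2p+\varepsilon/\nu<1$, the exact solution of Eq. (1) obeys*

$$
n(t)\le\left(\frac{1+\eta'}{1-\eta'}\right)^2(n_0+Np+\varepsilon). \tag{4}
$$

Now take a Fermi gas at fixed temperature $T>0$ and chemical potential $\mu$. Let $L\to\infty$ with $G=\gamma_0N$ fixed, and let $w(\omega)$ be the normalized Doppler profile. We will show that $M$ can be chosen so that $\varepsilon\to0$ exponentially in $L$, while

$$
M\simeq\frac{L^2mT}{2\pi}\ln\left(1+e^{\mu/T}\right),\qquad \eta\to\frac{\pi}{2}Gw(0). \tag{5}
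$$

**(B)** *In this limit, for $\eta<1$, the supremum of the gain over pump programs, times, and seeds with positive fraction $n_0/N$ is*

$$
\sup\frac{n(t)}{n_0}=\left(\frac{1+\eta}{1-\eta}\right)^2. \tag{6}
$$

*For $\eta>1$ there is a $c>0$ such that a constant pump amplifies seeds with arbitrarily small $n_0/N$ to $n/N\ge c$.*

*A simple example.* Poisson statistics give $(j+1)c_\omega(j+1)=\langle N_\omega\rangle c_\omega(j)$. Hence $\varepsilon=0$ when $M=\max_\omega\langle N_\omega\rangle$. This covers a Boltzmann gas, and also a condensate with a Poisson atom number, for which $M=N$.

An undepleted condensate has gain $e^{\gamma_0Nt_L}=e^{4\eta}$ after one transit time. Up to the small correction $2p$, the factor in Eq. (4) is $\exp(4\eta+4\eta^3/3+\cdots)$. The two agree through second order.

*A sum rule.* The proof of (A) uses a time-dependent form of spectral averaging, a technique from scattering and localization theory [12].

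Let $\Pi(s)$ be a strongly continuous family of orthogonal projections. Let $\zeta(s)=\Pi(s)\zeta(s)$ be vectors with $Z=\int_0^t\|\zeta\|^2ds<\infty$. Define $x_\omega$ by

$$
\dot x_\omega=-i\omega\Pi x_\omega+\zeta,\qquad x_\omega(0)=0.
$$

We claim that for $t\le t_L$,

$$
\sum_{\omega\in(2\pi/t_L)\mathbb Z}\|x_\omega(t)\|^2\le t_LZ. \tag{7}
$$

Consider $F(\omega)=\int_0^t\langle\zeta|x_\omega\rangle ds$. This function is entire, bounded in the closed lower half-plane, and bounded everywhere by a constant times $e^{t|\mathrm{Im}\,\omega|}$. For $\mathrm{Im}\,\omega=-y\le0$, integrating $d\|x_\omega\|^2/ds$ gives

$$
2\,\mathrm{Re}\,F=\|x_\omega(t)\|^2+2y\int_0^t\|\Pi x_\omega\|^2ds. \tag{8}
$$

Thus $\mathrm{Re}\,F\ge0$. For $y>0$, the Cauchy–Schwarz inequality gives

$$
|F|^2\le Z\int_0^t\|\Pi x_\omega\|^2ds\le Z|F|/y,
$$

so $|F|\le Z/y$.

Write $\mathrm{Re}\,F(-iy)$ as the Poisson integral of its boundary values, multiply by $y$, and let $y\to\infty$. Monotone convergence shows that $h(\omega)=\|x_\omega(t)\|^2=2\,\mathrm{Re}\,F(\omega)$ satisfies $\int h\,d\omega\le2\pi Z$ on the real axis.

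The function $h$ extends to the entire function $F(\omega)+F(\omega^*)^*$, of exponential type at most $t$. By the Paley–Wiener theorem its continuous Fourier transform vanishes outside $(-t,t)$, and hence at all nonzero multiples of $t_L$. The periodic function $\sum_jh(\omega+2\pi j/t_L)$ therefore equals $(t_L/2\pi)\int h$ almost everywhere. By Fatou's lemma it does not exceed this value anywhere. This proves Eq. (7).

*Scattering by one additional atom.* Fix a configuration $\xi=(N_\omega)$, with $N_\xi$ atoms and recoil number $n_\xi(t)$. Add one atom with shift $\omega$. Let $P_\omega(\xi)$ be the probability that it is recoiling at time $t$, including its back-action on the others. We bound this probability by the emission of the gas *without* that atom.

Include the light field, initially in vacuum, so that the evolution is unitary. Without the added atom it obeys the quantum Itô equation [13]

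$$
dV=\left[K\,dA^\dagger-K^\dagger dA-\left(\tfrac12K^\dagger K+iH\right)dt\right]V,
$$

with $K=\sqrt\gamma S^+$ and $dA\,dA^\dagger=dt$. With the added atom, whose operators are $\sigma^\pm$ and $\hat n_*$, the evolution $U_\omega$ obeys the same equation with

$$
\begin{aligned}
K'&=K+\sqrt\gamma\,\sigma^+,\\
H'&=H+(\omega+\Delta+\chi)\hat n_*+\chi(S^-\sigma^++S^+\sigma^-).
\end{aligned}
$$

Terms containing $dA$ vanish on the vacuum. Omitting them, the product rule gives

$$
d(U_\omega^\dagger V)=U_\omega^\dagger\Big\{(K-K')dA^\dagger+\big[K'^\dagger K-\tfrac12K'^\dagger K'-\tfrac12K^\dagger K+i(H'-H)\big]dt\Big\}V.
$$

When the added atom is in $|g\rangle$, the expression in braces reduces to

$$
-\sqrt\gamma\,\sigma^+dA^\dagger-\tfrac\gamma2\,dt-\left(\tfrac\gamma2-i\chi\right)S^-\sigma^+dt .
$$

Let $\phi$ be the initial state of the other atoms and the field, purified if necessary. Set $\Psi(t)=e^{\tau/2}U_\omega^\dagger V|g,\phi\rangle$. The prefactor cancels the term $-\gamma\,dt/2$, so

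$$
\begin{aligned}
\Psi(t)&=|g,\phi\rangle+I_\omega+D_\omega,\\
I_\omega&=-\int_0^te^{\tau/2}\sqrt\gamma\,U_\omega^\dagger V\,dA^\dagger|e,\phi\rangle,\\
D_\omega&=-\int_0^te^{\tau/2}\left(\tfrac\gamma2-i\chi\right)U_\omega^\dagger S^-V|e,\phi\rangle\,ds .
\end{aligned}\tag{9}
$$

The Itô integral $I_\omega$ is orthogonal to every vector with the field in vacuum. Its squared norm is $\int_0^t\gamma e^\tau ds=p$.

The projection $U_\omega^\dagger\hat n_*U_\omega$ annihilates $\Psi(t)$, because $V$ does not act on the added atom. Under this projection we may therefore replace $|g,\phi\rangle$ by $-I_\omega-D_\omega$. Purify the seed of the added atom as $|g\rangle v_g+|e\rangle v_e$, with $\|v_e\|^2=\langle e|\rho_\omega|e\rangle$. Orthogonality of $I_\omega$ and $|e,\phi\rangle$, together with the triangle inequality, gives

$$
\sqrt{P_\omega(\xi)}\le\sqrt{\langle e|\rho_\omega|e\rangle+p}+\|D_\omega\|. \tag{10}
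$$

To apply the sum rule, write $U_\omega=U_0W_\omega$, where $U_0$ is the evolution for an added atom with $\omega=0$. Then $\dot W_\omega=-i\omega\Pi W_\omega$ with $\Pi=U_0^\dagger\hat n_*U_0$. Hence $W_\omega D_\omega$ is the vector $x_\omega$ of Eq. (7), with the $\omega$-independent source

$$
\zeta=-e^{\tau/2}\left(\tfrac\gamma2-i\chi\right)U_0^\dagger S^-V|e,\phi\rangle=\Pi\zeta .
$$

By Eq. (2), $\|\zeta\|^2\le(\gamma_0/4)\gamma e^\tau\langle S^+S^-\rangle_\xi$. Equation (1) gives

$$
\dot n_\xi=\gamma\langle S^-S^+\rangle_\xi=\gamma\langle S^+S^-\rangle_\xi+\gamma(N_\xi-2n_\xi).
$$

Integration by parts yields

$$
\int_0^t\gamma e^\tau\langle S^+S^-\rangle_\xi\,ds
=(1+p)n_\xi(t)-n_\xi(0)-N_\xi p+\int_0^t\gamma e^\tau n_\xi\,ds .
$$

Since $n_\xi$ is nondecreasing, the last integral is at most $p\,n_\xi(t)$. Therefore

$$
M\sum_\omega\|D_\omega\|^2\le\eta\big[(1+2p)n_\xi(t)-n_\xi(0)-N_\xi p\big]. \tag{11}
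$$

*Number fluctuations.* Every atom of the gas can be viewed as having been added to the rest, as in the Mecke–Papangelou identity for point processes [14]. Atoms in the same plane are equivalent, so

$$
n(t)=\sum_{\omega,j}(j+1)c_\omega(j+1)\,\mathbb E\big[P_\omega(\xi)\,\big|\,N_\omega=j\big].
$$

Split each weight into a part not exceeding $Mc_\omega(j)$ and an excess. The excess weights sum to $\varepsilon$, and for them we use $P_\omega\le1$. For the remaining weights we use Eq. (10). Minkowski's inequality and the average of Eq. (11) give

$$
\sqrt n\le\sqrt\nu+\sqrt{\eta\,[(1+2p)n-\nu+\varepsilon]}. \tag{12}
$$

If $n\le\nu$, Eq. (4) is immediate. Otherwise put $R=\sqrt{n/\nu}$ and $d=2p+\varepsilon/\nu$. Then Eq. (12) implies $(R-1)^2\le\eta[(1+d)R^2-1]$. For $\eta+d<1$ this gives

$$
R\le\frac{1+\sqrt{\eta^2+\eta d(1+\eta)}}{1-\eta-\eta d}\le\frac{1+\eta+d}{1-\eta-d},
$$

which proves (A).

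*Application to the Fermi gas.* Quantum statistics enter (A) only through $c_\omega$. For fermions, $N_\omega$ is a sum of independent Bernoulli variables, whose means are the Fermi factors $f$ of the transverse modes. Let $M_0=\max_\omega\langle N_\omega\rangle$, and choose $M=e^\alpha(M_0+2)$ with $0<\alpha\le1$.

We use two facts about such sums, both of which extend to infinitely many modes by truncation. By Newton's inequalities, $\lambda(j)=(j+1)c_\omega(j+1)/c_\omega(j)$ is nonincreasing. By Darroch's theorem [15], the most probable value is the mean rounded up or down.

The normalized distribution proportional to $e^{-\alpha j}c_\omega(j)$ is again that of a Bernoulli sum. Its mean is $j_\alpha\le M_0$. Darroch's theorem applied to it gives

$$
\lambda(\lceil j_\alpha\rceil)\le e^\alpha(\lceil j_\alpha\rceil+1)\le M .
$$

So only $j<j_\alpha$ contribute to Eq. (3).

Let $\Phi(\alpha)=\mathbb E\,e^{-\alpha N_\omega}=\prod(1-f+fe^{-\alpha})$. The contribution of plane $\omega$ obeys

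$$
\varepsilon_\omega\le\sum_je^{\alpha(j_\alpha-j)}(j+1)c_\omega(j+1)\le e^\alpha\langle N_\omega\rangle\,e^{\alpha j_\alpha}\Phi(\alpha).
$$

Now $\alpha j_\alpha+\ln\Phi(\alpha)=-\int_0^\alpha a\,(\ln\Phi)''(a)\,da$. Also $(\ln\Phi)''(a)\ge e^{-a}v_\omega$, where $v_\omega=\sum f(1-f)$ is the variance of $N_\omega$. Thus

$$
\varepsilon_\omega\le e\,\langle N_\omega\rangle\exp\left(-\frac{\alpha^2v_\omega}{2e}\right). \tag{13}
$$

There are three kinds of planes.

1. All $f\le1/2$ and $\langle N_\omega\rangle\le M/2$. Then $\lambda(0)=\sum f/(1-f)\le M$, so $\varepsilon_\omega=0$.
2. All $f\le1/2$ and $\langle N_\omega\rangle>M/2$. Then $v_\omega>M/4$.
3. Some $f>1/2$. Then the plane contains $L^2mT/2\pi+O(L)$ modes with energies between $\mu$ and $\mu+T$. Each has $f(1-f)\ge e/(1+e)^2$.

Since $M_0\propto L^2$, the last two cases have $v_\omega\ge\mathrm{const}\times L^2$ uniformly. Taking $\alpha\propto L^{-1/2}$ makes $\varepsilon$ exponentially small in $L$, while $M/M_0\to1$. Summing the Fermi factors at $k_z=0$, and using $M_0\simeq2\pi Nw(0)/t_L$, gives Eq. (5).

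Finally, $Np=O(Gt_L)=O(N^{1/3})$. So (A) proves the upper bound in Eq. (6), and indeed does so for all seeds with $n_0\gg N^{1/3}$.

*Beyond the coherence time.* It remains to attain the bound and to treat $\eta>1$. Take $\gamma=\gamma_0$, $\chi=\Delta=0$, and pure seeds depending continuously on $\omega$. We first justify the mean-field limit at fixed time, using Pickl's counting method [16].

Evolve single-atom states $\varphi_j$ with the Hamiltonians

$$
\omega_j\hat n_j+\tfrac{i\gamma}{2}(B\sigma_j^+-B^*\sigma_j^-),\qquad B=\sum_j\langle\varphi_j|\sigma_j^-|\varphi_j\rangle .
$$

Let $Q_j=1-|\varphi_j\rangle\langle\varphi_j|$ and $Q=\sum_j\langle Q_j\rangle$, with expectations in the exact state. Equation (1) gives

$$
\dot Q=\gamma\,\mathrm{Re}\Big\langle(S^--B)\sum_j[Q_j,\sigma_j^+]\Big\rangle .
$$

Each factor, and its adjoint, is a sum $Y$ of single-atom operators with norm at most 2 and zero mean in $\varphi_j$. Split $Y$ into raising, lowering and diagonal parts relative to the $\varphi_j$. Each part has mean square at most $4N_\xi(Q+1)$, so $\langle Y^\dagger Y\rangle\le36N_\xi(Q+1)$. It follows that $Q+1\le e^{36\gamma N_\xi t}$.

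The square roots of the exact and mean-field recoil probabilities of atom $j$ differ by at most $2\langle Q_j\rangle^{1/2}$. The corresponding values of $\sqrt{n_\xi}$ therefore differ by at most $2\sqrt Q$, which stays of order one.

As $L\to\infty$, the empirical Doppler distribution converges in probability to $w$. The single-atom solutions are bounded, continuous in $\omega$, and Lipschitz in the collective field. Gronwall's inequality therefore gives $n/N\to\int wP\,d\omega$, where the recoil probability $P(\omega,t)$ and coherence $u(\omega,t)$ obey

$$
\begin{gathered}
\partial_tu=\mathcal Au-GPb,\qquad \mathcal Au=-i\omega u+\tfrac G2b,\qquad b=\int wu\,d\omega,\\
|u|^2=P(1-P),\qquad|\partial_t\sqrt P|\le\tfrac G2|b| .
\end{gathered}\tag{14}
$$

Norms of $u$ now refer to $L^2(w)$. Start from $u=\theta u_0$, with $u_0$ bounded and $P\le1/2$. At fixed time $P=O(\theta^2)$ uniformly in $\omega$. Hence the gain tends to $\|e^{\mathcal At}u_0\|^2/\|u_0\|^2$ as $\theta\to0$.

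For the linear evolution, $d\|u\|^2/dt=G|b|^2$. The Laplace transform of $b$ is

$$
\tilde b(z)=\frac{\tilde b_0(z)}{1-C(z)},\qquad C(z)=\frac G2\int\frac{w(\omega)\,d\omega}{z+i\omega},
$$

where $b_0(t)=\int wu_0e^{-i\omega t}d\omega$. The profile $w$ is smooth, even, rapidly decreasing and largest at zero. So $C$ is continuous in the closed right half-plane, with $\mathrm{Re}\,C\le\eta$ and $C(0)=\eta$.

Suppose $\eta<1$. Choose $u_0=a^{-1/2}\psi(\omega/a)$, where $\beta(s)=\int\psi(\omega)e^{-i\omega s}d\omega$ is smooth, nonzero and supported in $(0,1)$. As $a\to0$,

$$
b_0(t)=a^{1/2}w(0)\beta(at)+o(1)\quad\text{in }L^2(dt).
$$

Its spectrum concentrates at zero, and $\int_0^\infty|b_0|^2dt/\|u_0\|^2\to2\pi w(0)$. Since $|1-C|\ge1-\eta$, Plancherel's theorem shows that the long-time gain tends to

$$
1+\frac{2\pi Gw(0)}{(1-\eta)^2}=\left(\frac{1+\eta}{1-\eta}\right)^2 .
$$

This proves Eq. (6). The amplification is phase coherent and takes a time of order $1/a$, arbitrarily long compared with the Doppler time. The initial grating is negligible: $b_0(0)/\|u_0\|\to0$, whereas this ratio has modulus one for the cooperative seed of Ref. [1]. The seed is a delayed wave packet that comes into overlap with the source later.

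Suppose $\eta>1$. On the positive real axis $C$ is real and passes from $\eta$ to zero, so $C(z)=1$ has a root there. Roots in the right half-plane are the eigenvalues of $\mathcal A$, with bounded eigenfunctions $u_0\propto1/(z+i\omega)$. Choose a root with the largest real part $r$, and normalize $u_0$.

The operator $e^{\mathcal At}$ is a compact perturbation of a unitary, so its spectrum outside the unit disk consists of isolated eigenvalues. Its spectral radius is thus $e^{rt}$, and $\|e^{\mathcal At}\|\le\mathrm{const}\times e^{2rt}$.

We now use the standard nonlinear instability argument [17]. Put $X=\theta e^{rt}$. As long as $\|u\|\le2X$, Eq. (14) gives $\sup_\omega P\le\mathrm{const}\times X^2$. Duhamel's formula then yields

$$
\|u-\theta e^{zt}u_0\|\le C_1X^3,
$$

with $C_1$ independent of $\theta$. The assumption $\|u\|\le2X$ therefore persists until $C_1X^2=1/2$. At that time

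$$
n/N\ge\|u\|^2\ge X^2/4=1/(8C_1).
$$

This completes the proof of (B).

The growth rate $r$ tends to zero as $\eta\downarrow1$, because $\mathrm{Re}\,C/\eta$ stays uniformly below one in any half-plane $\mathrm{Re}\,z\ge r_0>0$. Macroscopic output is thus possible with growth arbitrarily slower than Doppler dephasing.

*Higher diffraction orders.* Repeated scattering, which Eq. (1) omits, might seem to offer a lower threshold. For a classical light field we can exclude this for any $q/k_F$.

An atom in the potential $E(t)e^{iqz}+\mathrm{c.c.}$ moves on a ladder of momenta $k_z+lq$, with energies $l\omega+l^2q^2/2m$. For any strength and time dependence of $E$, its propagator obeys

$$
\int d\omega\sum_{l>0}l\,|U_{l0}(\omega)|^2\le2\pi\int|E|^2dt. \tag{15}
$$

The right side is the golden-rule value. This is a trace inequality of the Zakharov–Shabat type [18], and it follows from the method of Eq. (8).

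Truncate the ladder and fill all levels $l\le0$ with auxiliary fermions. Call this state $|0\rangle$, and let $|1\rangle$ have the top fermion raised by one step. Up to a constant, the Hamiltonian is $\omega\Lambda+H_1(t)$, with

$$
\Lambda|0\rangle=0,\qquad\Lambda\ge|1\rangle\langle1|,\qquad H_1|0\rangle=E|1\rangle .
$$

The difference between the evolved state and $|0\rangle$ has source $\zeta=-iE|1\rangle$. The survival amplitude is $1-F$, with $F$ defined as before. Equation (8), with $\langle x|\Lambda|x\rangle$ in place of $\|\Pi x\|^2$, again gives $|F(-iy)|\le Z/y$, where $Z=\int|E|^2dt$.

In the lower half-plane $\ln|1-F|$ is subharmonic and nonpositive. Comparing it with its Poisson integral as $y\to\infty$ gives

$$
-\int\ln|1-F|^2d\omega\le2\pi Z .
$$

Let $\mathcal B$ be the block $(U_{lj})_{j\le0<l}$. On the real axis, $|1-F|^2=\det(1-\mathcal B^\dagger\mathcal B)\le\exp(-\mathrm{Tr}\,\mathcal B^\dagger\mathcal B)$. The truncation can be removed using convergence of the Dyson series and Fatou's lemma. Galilean invariance gives $|U_{l+j,j}(\omega)|=|U_{l0}(\omega+jq^2/m)|$. Exactly $l$ jumps of length $l$ cross the boundary, which proves Eq. (15).

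Now let the gas start with a momentum-diagonal one-body density matrix, and let $n$ be its momentum gain in units of $q$. Apply a seed pulse at $t<0$, and define

$$
n_B=2\pi Nw(0)\int|E_{\rm seed}|^2dt .
$$

Equation (15) and its mirror image give $|n(0)|\le n_B$.

For $t>0$, let $E=g(t)a^*$ come from an initially empty cavity mode of any linewidth and detuning, with $4g^2/\kappa\le\gamma_0$. Momentum conservation reads $n(t)-n(0)=|a|^2+\kappa\int_0^t|a|^2ds$. Equation (15) then gives $n(t)\le n_B+\eta[n(t)-n(0)]$. For $\eta<1$,

$$
n(t)\le\frac{1+\eta}{1-\eta}\,n_B
$$

at all times. Within this semiclassical model, neither higher orders nor cavity memory lowers the threshold.

*Experiments.* For $T\ll T_F$, Eq. (5) becomes

$$
M\simeq\frac{L^2k_F^2}{4\pi},\qquad\eta\simeq\frac{3\pi}{8}\,\frac{G}{qv_F},
$$

with $v_F=k_F/m$. At half the threshold intensity, no seed of the kind considered here and no pump program gives a gain above 9 in a large sample. The exchange interaction used in Ref. [8] is included in Eq. (1). It can protect a grating, but it cannot raise this limit at fixed peak pump intensity.

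The result also shows what the momentum squeezing of Refs. [1,3] must accomplish. At fixed $\gamma_0$ and $L$, it raises $\eta$ only by increasing the population of the fullest plane. For degenerate fermions this requires more occupied transverse modes.

*Discussion.* Results (A) and (B) assume one uniformly coupled, rapidly damped optical mode, no collisions, and independently seeded atoms. They do not cover propagation effects or collisional four-wave mixing. The temperature may be arbitrarily small, but the proof uses number fluctuations and gives no useful bound for a finite, perfectly filled Fermi sea. Echo pulses applied during amplification [10,19] reverse the Doppler phases and lie outside Eq. (1).

In conclusion, the best gain of this fermionic amplifier is fixed by the peak pump intensity and the fullest momentum plane. Below $\eta=1$ it is given by Eq. (6), even when saturation, quantum correlations and pump modulation are included. Above $\eta=1$ the output can be macroscopic, and the Doppler coherence time does not limit how long amplification lasts.
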